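# Short proofs of the optimal-scale semicircle law, the Wegner estimate and level repulsion for Wigner matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of all four main theorems of Erdős, Schlein and Yau, *Wegner estimate and level repulsion for Wigner random matrices*. The semicircle law on the scale $1/N$ follows from the Hanson–Wright inequality, a deterministic lemma, and one first-moment Markov bound. The Wegner estimate and level repulsion of every order then follow from a single small-ball bound for the Schur complement at real energy. The proofs also give stronger tails under weaker hypotheses.

## 1. Results and context

Let $H=(h_{ij})$ be an $N\times N$ Hermitian matrix. Its entries $h_{ij}$, $i\le j$, are independent and centred, and $\mathbb E|h_{ij}|^2=1/N$ for $i<j$. Throughout we assume:

**(C1)** $\mathbb E\exp(\delta_0N|h_{ij}|^2)\le D$ for all $i,j$, with constants $\delta_0,D>0$.

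In Theorem 3 we also assume:

**(C2)** Each $\sqrt N h_{ij}$, $i<j$, has a strictly positive density $f=e^{-g}$ on $\mathbb C=\mathbb R^2$, with $f\Delta g$ integrable, and for a constant $\omega>0$,
$$|\widehat f(\xi)|\le(1+\omega|\xi|^2)^{-3},\qquad |\widehat{f\Delta g}(\xi)|\le D(1+\omega|\xi|^2)^{-3}.$$
The first bound implies $f\in C^2$.

For $z=E+i\eta$ with $\eta>0$, put $G(z)=(H-z)^{-1}$ and $m(z)=N^{-1}\operatorname{tr}G(z)$. Let $\rho(x)=\frac1{2\pi}\sqrt{(4-x^2)_+}$. Its Stieltjes transform $m_{sc}$ satisfies $1+zm_{sc}+m_{sc}^2=0$ and $|m_{sc}|\le1$. Let $\mathcal N_I=\mathcal N_I(H)$ be the number of eigenvalues in $I$.

In Theorem 1 the constants $C,c>0$ depend only on $\delta_0,D$. Elsewhere they may also depend on $\kappa$, on $\omega$, and on their subscripts.

**Theorem 1 (local semicircle law).** Let $0<\delta\le1$.

(a) For $|E|<2$ and $0<\eta\le1$,
$$\mathbb P\big(|m(z)-m_{sc}(z)|\ge\delta\big)\le Ce^{-c(4-E^2)\delta^2N\eta}.$$

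(b) For every interval $I\subset[-3,3]$ with $0<|I|\le1$,
$$\mathbb P\Big(\Big|\frac{\mathcal N_I}{N|I|}-\frac1{|I|}\int_I\rho\Big|\ge\delta\Big)\le C\delta^{-3}e^{-c\delta^6N|I|}.$$
If $N|I|\ge\delta^{-10}$, this is at most $Ce^{-c\delta\sqrt{N|I|}}$.

**Theorem 2 (gaps).** Let $\kappa>0$, $|E|\le2-\kappa$ and $K>0$. The probability that $H$ has an eigenvalue above $E$, but none in $(E,E+K/N)$, is at most $Ce^{-cK}$.

**Theorem 3 (Wegner estimate and level repulsion).** Assume (C2). Let $\kappa>0$, $|E|\le2-\kappa$, $0<\varepsilon\le1$ and $I=(E-\varepsilon/N,E+\varepsilon/N)$.

(a) If $N\ge3$, then $\mathbb E\,\mathcal N_I^2\le C\varepsilon$. In particular, the averaged density of states is bounded on $[-2+\kappa,2-\kappa]$, uniformly in $N$.

(b) If $k\ge1$ and $N\ge3k$, then $\mathbb P(\mathcal N_I\ge k)\le C_k\varepsilon^{k^2}$.

### Comparison with the original statements

These results contain Theorems 3.1 and 3.3–3.5 of [ESY].

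| | [ESY] | Here |
|---|---|---|
| Tail of $m-m_{sc}$ | $e^{-c\delta\sqrt{N\eta}}$ | $e^{-c\delta^2N\eta}$ |
| Gap tail | $e^{-c\sqrt K}$ | $e^{-cK}$ |
| Exponent in (C2), Wegner estimate | $5$ | $3$ |
| Exponent in (C2), $k$-level repulsion | $k^2+5$ | $3$ |

We do not need identically distributed entries, or the assumption in [ESY] that their law is a product or is radial. The eigenvector corollary of [ESY] and its Wegner estimate for small $N$ are recovered in Section 6.

One correction is needed. Theorem 3.1(ii) of [ESY] has $\rho(E)$, at the midpoint $E$ of $I$, in place of the average of $\rho$ over $I$. That form follows from Theorem 1(b) whenever the two numbers differ by at most $\delta/2$, for instance when $|I|\le c_\kappa\delta$. Without such a restriction it is false: take $I=[-\frac12,\frac12]$, $\delta$ small and $N\to\infty$.

### Previous proofs

The proof of the local law in [ESY] has several stages. It first proves the law for $\eta\ge(\log N)^4/N$, relying on two earlier papers. It then deduces eigenvector delocalization, a lower-tail bound for projections, and an upper bound for the density on short scales. It ends with a bootstrap in high moments.

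Cacciapuoti, Maltsev and Schlein [CMS] gave a more direct route to the scale $1/N$, which Götze, Naumov and Tikhomirov [GNT] extended. It propagates high moments of $G_{ii}$ from scale to scale. These papers obtain the optimal error $1/(N\eta)$, which we do not address, but their stated tails do not give the exponential bound of [ESY]. The short proofs of the weak local law in [BK] and [SW] require $\eta\ge N^{-1+\gamma}$. Vu and Wang [VW] reach $(\log N)/N$ for bounded entries.

For Theorem 3, [ESY] proves three singular-integral estimates at complex energy. It then runs an induction that carries moments of eigenvalue gaps and separates several spectral configurations. The Wegner estimate of [MS] and the repulsion estimates of [BEYY, Appendix B] and [LY, Section 5] follow this strategy. Nguyen's geometric argument [N] needs no smoothness, but for fixed $k$ it gives the exponent $k(k-1)$ instead of $k^2$.

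### What is new

**The local law.** When $N\eta$ is bounded, a union bound over the rows is unavailable and some $G_{ii}$ are large. We do not estimate their moments. A row that misbehaves on the scale $2^j\eta$ is charged a weight $2^j$, and Lemma 5 shows deterministically that the law holds if the average charge is small. The expected charge is a rapidly convergent sum. We need no preliminary local law, delocalization estimate or a priori density bound.

**Repulsion.** We use an exact formula for the spectral measure at real energy. This reduces everything to one estimate, Lemma 9, which has no case distinctions. The bound $\varepsilon^{k^2}$ is the product of $k$ instances of it.

Several ingredients are borrowed. The self-consistent equation and its stability are standard. Comparison of dyadic scales appears in [ESY] for $m$ and in [CMS] for $G_{ii}$. Removing one row at a time, and the integrations by parts in Lemma 8, are ideas of [ESY]. Formula (10) is a form of Kac's counting formula. No result of these papers is used.

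## 2. Standard tools

**Interlacing.** Let $B$ be obtained from a Hermitian matrix $A$ by deleting one row and the corresponding column. Then $|\mathcal N_I(A)-\mathcal N_I(B)|\le1$ for every interval $I$. Integrating by parts gives
$$|\operatorname{tr}(A-z)^{-1}-\operatorname{tr}(B-z)^{-1}|\le\pi/\eta.$$

**Schwarz–Pick.** A holomorphic self-map $\varphi$ of the upper half-plane satisfies $|\varphi'(z)|\le\operatorname{Im}\varphi(z)/\eta$. Hence
$$\frac12\le\frac{|\varphi(E+i\eta)|}{|\varphi(E+2i\eta)|}\le2,\qquad |\partial_E\log\operatorname{Im}\varphi|\le\frac1\eta. \tag{1}$$

**Hanson–Wright.** Let $b\in\mathbb C^n$ have independent centred coordinates with $\mathbb E|b_j|^2=1$ and $\mathbb Ee^{\delta_0|b_j|^2}\le D$. For every matrix $M$ and every $t>0$,
$$\mathbb P(|b^*Mb-\operatorname{tr}M|\ge t)\le C\exp\Big(-c\min\Big\{\frac{t^2}{\|M\|_{HS}^2},\frac t{\|M\|}\Big\}\Big). \tag{2}$$

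For real quadratic forms this is [RV, Theorem 1.1]. To pass to complex forms, use the equivalent $L^p$ bound $C(\sqrt p\,\|M\|_{HS}+p\|M\|)$ and Minkowski's inequality. The diagonal part splits into forms in $\operatorname{Re}b$ and in $\operatorname{Im}b$. The off-diagonal part is four times the average of $\sum_{j\in T,\,l\notin T}M_{jl}\bar b_jb_l$ over all subsets $T$. Taking real and imaginary parts splits each such sum into eight real forms, each in independent variables and with a matrix of no larger norms.

**Norm bound.** There is a constant $t_0\ge2$ such that
$$\mathbb P(\|H\|\ge t)\le2e^{-cNt^2}\qquad(t\ge t_0). \tag{3}$$
This is the subgaussian bound for $v^*Hv$, summed over a $\frac14$-net of at most $9^{2N}$ unit vectors.

**Hardy's inequality.** For $u\in H^1(\mathbb R^4)$ we have $\int|u|^2|w|^{-2}\,dw\le\int|\nabla u|^2\,dw$.

## 3. Proof of Theorem 1(a)

Define
$$s=z+m,\qquad Y_i=\frac1{G_{ii}}+s,\qquad R=1+zm+m^2.$$
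Then
$$G_{ii}Y_i=1+sG_{ii},\qquad R=\frac1N\sum_iG_{ii}Y_i. \tag{4}$$

**Lemma 4.** For $1/N\le\eta\le1$ and $t>0$,
$$\mathbb P\big(|Y_i(z)|\ge t,\ |s(z)|\le10\big)\le Ce^{-cN\eta\min(t,t^2)}.$$

*Proof.* We may assume $N\eta t\ge10$, since otherwise the bound is trivial. Let $B$ be $H$ without row and column $i$. Let $b/\sqrt N$ be column $i$ without $h_{ii}$, and put $M=N^{-1}(B-z)^{-1}$. Schur's formula $1/G_{ii}=h_{ii}-z-b^*Mb$ gives
$$Y_i=h_{ii}+(m-\operatorname{tr}M)-(b^*Mb-\operatorname{tr}M).$$
The first term is controlled by (C1). The second has modulus at most $\pi/(N\eta)<t/3$.

If $|s|\le10$, then $\operatorname{Im}m\le10$, so $\operatorname{Im}\operatorname{tr}M\le14$. The last event depends only on $B$, and on it
$$\|M\|_{HS}^2=\frac{\operatorname{Im}\operatorname{tr}M}{N\eta}\le\frac{14}{N\eta},\qquad\|M\|\le\frac1{N\eta}.$$
Apply (2) to the third term, conditionally on $B$. ∎

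Fix $|E|\le3$ and $0<\eta\le1$. Put $z_j=E+i2^j\eta$ for $0\le j\le J$, where $1<2^J\eta\le2$. Thus $|z_j|\le4$. Let $C_0=40000$ and $0<\theta\le1/(4C_0)$. Define the *charge* of row $i$ by
$$V_i=\sum_{j=0}^{J-1}2^j\,|Y_i(z_j)|\;\mathbf 1\{|Y_i(z_j)|>\theta,\ |s(z_j)|\le10\}.$$

**Lemma 5 (deterministic).** If $N^{-1}\sum_iV_i\le\theta$, then $|R(z_0)|\le2C_0\theta$.

*Proof.* We show by downward induction on $j$ that
$$\tfrac1{10}\le|s(z_j)|\le5. \tag{5}$$
This holds for $j=J$, because $\operatorname{Im}s(z_J)>1$ and $|m(z_J)|\le1$. Let $j<J$ and suppose it holds for all larger indices. By (1),
$$\tfrac1{20}\le|s(z_l)|\le10\qquad(j\le l\le J).$$

Fix $i$. Let $l\ge j$ be the first index for which $|Y_i(z_l)|\le\frac1{40}$ or $l=J$. Then $|G_{ii}(z_l)|\le40$. This follows from $1/G_{ii}=Y_i-s$ in the first case and from $\operatorname{Im}z_J>1$ in the second.

If $l=j$, then
$$|G_{ii}Y_i|(z_j)\le40|Y_i(z_j)|\le40(\theta+V_i).$$
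If $l>j$, then $|Y_i(z_{l-1})|>\frac1{40}>\theta$, so $2^l\le80V_i$. By (4), and by (1) applied to $G_{ii}$,
$$|G_{ii}Y_i|(z_j)\le1+10\cdot40\cdot2^{l-j}\le C_0V_i.$$

Averaging over $i$ gives $|R(z_j)|\le2C_0\theta\le\frac12$. Since $R=1+s(s-z)$, we get $\frac12\le|s|\,|s-z|\le\frac32$ at $z=z_j$. As $|z_j|\le4$, this forces (5). The step $j=0$ gives the claimed bound on $R(z_0)$. ∎

**Proposition 6.** For $|E|\le3$, $0<\eta\le1$ and $0<\delta\le1$,
$$\mathbb P(|R(z)|\ge\delta)\le Ce^{-c\delta^2N\eta}.$$

*Proof.* Take $\theta=\delta/(4C_0)$. We may assume $\theta^2N\eta\ge1$. For $t\ge\theta$ we have $\min(t,t^2)\ge\theta t$. Integrating the tail in Lemma 4 therefore gives
$$\mathbb EV_i\le C\sum_{j\ge0}2^j\Big(\theta e^{-c2^jN\eta\theta^2}+\int_\theta^\infty e^{-c2^jN\eta\theta t}\,dt\Big)\le C\theta e^{-c\theta^2N\eta}.$$
By Lemma 5 and Markov's inequality,
$$\mathbb P(|R(z)|\ge\delta)\le\mathbb P\Big(\frac1N\sum_iV_i>\theta\Big)\le Ce^{-c\theta^2N\eta}.\qquad∎$$

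To finish, factor $R=(m-m_{sc})(m+z+m_{sc})$. For $|E|<2$, the identity $(z+2m_{sc})^2=z^2-4$ gives $\operatorname{Im}(z+2m_{sc})\ge\sqrt{4-E^2}$. Since $m$ and $z$ have positive imaginary parts,
$$|R|\ge\tfrac12\sqrt{4-E^2}\;|m-m_{sc}|.$$
Proposition 6 now proves Theorem 1(a). ∎

## 4. Counting eigenvalues

**Proof of Theorem 1(b).** This is the usual smoothing argument. Both factors of $R$ have modulus at least $|\operatorname{Im}m-\operatorname{Im}m_{sc}|$. So for every $E$,
$$|\operatorname{Im}m-\operatorname{Im}m_{sc}|^2\le|R|. \tag{6}$$

Let $I$ have endpoints $x_\pm$ and length $\ell$. Let $0<\theta\le1$ and $\eta=\theta^2\ell$. Consider the points $x_\pm+i\theta\ell$ and $x_-+i\ell$, together with the points $x+i\eta$ for $x$ in a grid of mesh $\theta\eta$ in $I$. By Proposition 6, we have $|R|\le\theta^2$ at all these points, except with probability $C\theta^{-3}e^{-c\theta^6N\ell}$.

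Work on this event. By (6), $\operatorname{Im}m\le2$ at these points. By (6) and (1), $|\operatorname{Im}m-\operatorname{Im}m_{sc}|\le C\theta$ on all of $I+i\eta$. Let $\mu$ be the empirical spectral measure, and put
$$\chi(\lambda)=\frac1\pi\int_I\frac{\eta\,dx}{(\lambda-x)^2+\eta^2},\qquad\psi_{x,y}(\lambda)=\frac{y^2}{(\lambda-x)^2+y^2}.$$
Integration over $I+i\eta$ gives $|\int\chi\,d\mu-\int\chi\rho|\le C\theta\ell$. Moreover,
$$|\mathbf 1_I-\chi|\le C\big(\psi_{x_-,\theta\ell}+\psi_{x_+,\theta\ell}+\theta\,\psi_{x_-,\ell}\big).$$
Indeed, the left side is always at most $1$. It is at most $\theta$ at distance more than $\theta\ell$ from both endpoints. It is at most $C\ell\eta/(\lambda-x_-)^2$ when $|\lambda-x_-|>2\ell$.

At the three points concerned, $\int\psi_{x,y}\,d\mu=y\operatorname{Im}m(x+iy)\le2y$, and the same bound holds for $\rho$. Hence $|\mu(I)-\int_I\rho|\le C_1\theta\ell$ for an absolute constant $C_1\ge1$. Take $\theta=\delta/(2C_1)$.

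For the last assertion, note that $N\ell\ge\delta^{-10}$ implies $\delta^{-3}\le\delta\sqrt{N\ell}\le\delta^6N\ell$. ∎

**Lemma 7.** For $|E|\le2-\kappa$, $q\ge1$ and $K>0$,
$$\mathbb P\big(\mathcal N_{(E,E+K/N)}<q,\ \ \|H-E\|\ge K/N\big)\le C_qe^{-cK}.$$

*Proof.* If $K\ge2t_0N$, the event implies $\|H\|\ge K/(2N)$, and (3) applies.

Otherwise, the subinterval $(E,E+\kappa K/(4t_0N))$ has length at most $\kappa/2$, and $\rho$ is bounded below on it. By Theorem 1(b) with a fixed small $\delta$, it contains at least $cK$ eigenvalues with probability at least $1-Ce^{-cK}$. This proves the claim when $cK\ge q$. For smaller $K$, enlarge $C_q$. ∎

The case $q=1$ proves **Theorem 2**.

For a Hermitian matrix $A$ of size at least $q$, define
$$L_q(A)=1+N\cdot(\text{distance from }E\text{ to the }q\text{-th nearest eigenvalue of }A).$$
The event $L_q(H)\ge1+K$ is contained in the event of Lemma 7. Hence, for every $p\ge1$,
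$$\mathbb E\,L_q(H)^p\le C_{p,q}\qquad(N\ge q). \tag{7}$$

## 5. Proof of Theorem 3

In this section $b\in\mathbb C^n$ has independent coordinates whose densities $f_j=e^{-g_j}$ satisfy the bounds in (C2). These bounds are preserved by complex conjugation. So $b$ can be the off-diagonal part of any column of a principal minor of $\sqrt NH$.

### A small-ball bound

**Lemma 8.** Let $u_1,\dots,u_n$ be an orthonormal basis and put $\beta_\alpha=u_\alpha^*b$. Let $0\le d\le n-2$ and $y=(\beta_1,\dots,\beta_d)$. Suppose that
$$Q=a_0+\sum_{\alpha=1}^na_\alpha|\beta_\alpha|^2$$
has real coefficients with $|a_{d+1}|,|a_{d+2}|\ge1/L$. Then for all $\tau,r>0$,
$$\mathbb P(|Q|<\tau,\ |y|\le r)\le C_d\,L\,\tau\,r^{2d}.$$
For $d=0$ the condition on $y$ is void.

*Proof.* Let $p=\prod_jf_j(b_j)$ and $\Omega=\{|y|\le r\}$. We use the coordinates $\beta$. The operators $\nabla$, $\operatorname{div}$ and $\Delta_w$ act on $w=(\beta_{d+1},\beta_{d+2})\in\mathbb R^4$. Note that $\mathbf 1_\Omega$ does not depend on $w$.

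*Step 1.* We claim that
$$\mathcal J:=\int_\Omega\frac{|\nabla p|^2}p\le C_dr^{2d}. \tag{8}$$
By the chain rule,
$$\frac{|\nabla p|^2}p=\Delta_wp+\sum_j\big(|u_{d+1}(j)|^2+|u_{d+2}(j)|^2\big)\,p\,\Delta g_j(b_j).$$
Integrate over $\Omega$ against a smooth cutoff $\phi(b/K)$ and let $K\to\infty$. After two integrations by parts, the term $\Delta_wp$ contributes $O(K^{-2})$. Hence
$$\mathcal J\le2\max_j\Big|\int_\Omega p\,\Delta g_j(b_j)\Big|.$$
For $d=0$ this is at most $2D$.

For $d\ge1$, let $U=(u_1,\dots,u_d)$. Consider the image of the signed measure $p\,\Delta g_j(b_j)\,db$ under $b\mapsto y=U^*b$. By (C2), its Fourier transform at $\zeta$ is bounded by $D\prod_l(1+\omega|(U\zeta)_l|^2)^{-2}$.

To integrate this bound, let $\Gamma=\operatorname{diag}(\gamma_l)$, where the $\gamma_l$ are independent with density $te^{-t}$ on $(0,\infty)$. Then $\mathbb Ee^{-\gamma_lx}=(1+x)^{-2}$ and $\mathbb E\gamma_l^{-1}=1$. A Gaussian integration gives
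$$\int_{\mathbb C^d}\prod_l(1+\omega|(U\zeta)_l|^2)^{-2}\,d\zeta=\Big(\frac\pi\omega\Big)^d\,\mathbb E\frac1{\det(U^*\Gamma U)}\le\Big(\frac\pi\omega\Big)^d.$$
The last step is Jensen's inequality: by Cauchy–Binet, $\det(U^*\Gamma U)$ is a convex combination of products of $d$ distinct $\gamma_l$. By Fourier inversion, the image measure has a density bounded by $C_d$. This proves (8).

*Step 2.* Put
$$X=\frac1{2|w|^2}\Big(\frac{\beta_{d+1}}{a_{d+1}},\frac{\beta_{d+2}}{a_{d+2}}\Big),\qquad F=\max(-\tau,\min(Q,\tau)).$$
Then $X\cdot\nabla Q=1$, so $X\cdot\nabla F=\mathbf 1\{|Q|<\tau\}$ almost everywhere. Also $|X|\le L/|w|$ and $|\operatorname{div}X|\le L/|w|^2$.

Hardy's inequality for $\sqrt p$ gives $\int_\Omega p/|w|^2\le\mathcal J/4$. By integration by parts and Cauchy–Schwarz,
$$\mathbb P(|Q|<\tau,\ |y|\le r)=-\int_\Omega F\operatorname{div}(pX)\le L\tau\int_\Omega\Big(\frac p{|w|^2}+\frac{|\nabla p|}{|w|}\Big)\le L\tau\mathcal J.$$
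There are no boundary terms. A radial cutoff on the shell $K\le|w|\le2K$ produces an error of at most $CL\tau$ times the integral of $\mathbf 1_\Omega\,p/|w|^2$ over that shell. This tends to zero as $K\to0$ or $K\to\infty$. ∎

### Adding one row

Let $I$ be as in Theorem 3. For a Hermitian matrix $A$ and an index $i$, put
$$W_i(A)=N\,(\mathbf 1_I(A))_{ii},\qquad\widetilde W_i(A)=W_i(A)\,\mathbf 1\{W_i(A)\ge\tfrac12\},$$
where $\mathbf 1_I(A)$ is the spectral projection.

**Lemma 9.** Fix $h\in\mathbb R$, $L\ge1$ and $d\ge0$. Fix a Hermitian matrix $B$ that has at least $d$ eigenvalues in $I$ and at least $d+2$ eigenvalues within distance $L/N$ of $E$. Let
$$A=\begin{pmatrix}h&b^*/\sqrt N\\ b/\sqrt N&B\end{pmatrix}.$$
Then $\mathbb E\,\widetilde W_1(A)\le C_d\,L\,\varepsilon^{2d+1}$.

*Proof.* Number the eigenpairs $(\lambda_\alpha,u_\alpha)$ of $B$ so that $\lambda_1,\dots,\lambda_d\in I$ and $\lambda_{d+1},\lambda_{d+2}$ lie within $L/N$ of $E$. Define $\beta$, $y$ and $U$ as above. Let $\sigma$ be the spectral measure of $A$ at $e_1$, so that $W_1=N\sigma(I)$.

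We first show that
$$W_1\ge\tfrac12\quad\Longrightarrow\quad|y|\le3\varepsilon. \tag{9}$$
The unit vector $v=\mathbf 1_I(A)e_1/\sqrt{\sigma(I)}=(v_1,v')$ satisfies
$$v_1=\sqrt{\sigma(I)}\ge(2N)^{-1/2},\qquad\|(A-E)v\|\le\varepsilon/N.$$
The lower block of $(A-E)v$ is $v_1b/\sqrt N+(B-E)v'$. Apply $U^*$ to it and use $\|U^*(B-E)\|\le\varepsilon/N$. This gives $v_1|y|/\sqrt N\le2\varepsilon/N$, which proves (9).

Next, Schur's formula gives the identity of rational functions
$$\int\frac{d\sigma(\lambda)}{\lambda-x}=\frac1{S(x)},\qquad S(x)=h-x-\sum_\alpha\frac{|\beta_\alpha|^2}{N(\lambda_\alpha-x)}.$$
So each atom $\lambda$ of $\sigma$ is a simple zero of $S$, with $|S'(\lambda)|=1/\sigma(\{\lambda\})$. Since $I$ is open,
$$\sigma(I)\le\liminf_{\tau\downarrow0}\frac1{2\tau}\int_I\mathbf 1\{|S(x)|<\tau\}\,dx. \tag{10}$$

For $x\in I$ outside the spectrum of $B$, Lemma 8 applies to $Q=S(x)$ with $2L$ in place of $L$. By (9), (10) and Fatou's lemma,
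$$\mathbb E\,\widetilde W_1\le\liminf_{\tau\downarrow0}\frac N{2\tau}\int_I\mathbb P\big(|S(x)|<\tau,\ |y|\le3\varepsilon\big)\,dx\le C_dL\varepsilon^{2d+1}.\qquad∎$$

### Conclusion

Let $A$ be a principal minor of $H$. Then $\mathcal N_I(A)=N^{-1}\sum_iW_i(A)$, and the terms with $W_i<\frac12$ contribute less than $\frac12$ in total. Since $\mathcal N_I(A)$ is an integer,
$$\mathcal N_I(A)\le\frac2N\sum_i\widetilde W_i(A). \tag{11}$$

**Proof of Theorem 3(b).** Given distinct indices $i_1,\dots,i_k$, let $H_r$ be $H$ without the rows and columns $i_1,\dots,i_r$, and let $H_0=H$. Applying (11) and interlacing $k$ times gives
$$\mathbf 1\{\mathcal N_I(H)\ge k\}\le\Big(\frac2N\Big)^k\sum_{i_1,\dots,i_k}F_1\cdots F_k,\qquad F_r=\widetilde W_{i_r}(H_{r-1})\,\mathbf 1\{\mathcal N_I(H_r)\ge k-r\}.$$

Fix the indices and put $L=L_{2k}(H_k)$. By interlacing, $L\le L_{3k}(H)$. Also, for $1\le r\le k$, the matrix $H_r$ has at least $k+r\ge(k-r)+2$ eigenvalues within $L/N$ of $E$. So Lemma 9 with $d=k-r$ gives
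$$\mathbb E[F_r\mid H_r]\le C_kL\,\varepsilon^{2(k-r)+1}.$$
The variables $L,F_{r+1},\dots,F_k$ are functions of $H_r$. We may therefore integrate out $F_1,\dots,F_k$ in this order. By (7),
$$\mathbb P(\mathcal N_I\ge k)\le C_k\,\varepsilon^{(2k-1)+\dots+3+1}\;\mathbb E\,L_{3k}(H)^k\le C_k\varepsilon^{k^2}.\qquad∎$$

**Proof of Theorem 3(a).** Let $B_i$ be $H$ without row and column $i$. By interlacing,
$$\mathcal N_I\le\mathcal N_I(B_i)+1\le\mathcal N_I+2,\qquad L_2(B_i)\le L_3(H).$$
Use (11), then Lemma 9 with $d=0$, and then Cauchy–Schwarz with (7):
$$\mathbb E\mathcal N_I^2\le\frac2N\sum_i\mathbb E\big[\widetilde W_i(H)\,(\mathcal N_I(B_i)+1)\big]\le C\varepsilon\,\mathbb E\big[L_3(H)(\mathcal N_I+2)\big]\le C\varepsilon\Big(\sqrt{\mathbb E\mathcal N_I^2}+2\Big).$$
Since $\mathcal N_I\le N$ and $\varepsilon\le1$, this gives $\mathbb E\mathcal N_I^2\le C\varepsilon$. Covering an interval $I'\subset[-2+\kappa,2-\kappa]$ by such intervals gives $\mathbb E\mathcal N_{I'}\le CN|I'|$, which is the bound on the density of states. ∎

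## 6. Two supplements

**Small $N$.** For $N\le10$, [ESY] also proves the Wegner estimate without (C1) and (C2), assuming that the density of $\sqrt Nh_{ii}$ has an integrable derivative. Such a density is bounded. Averaging over the diagonal entry $h$ alone then gives $\mathbb P(|S(x)|<\tau)\le C\sqrt N\tau$. By (10),
$$\mathbb E\mathcal N_I^2\le N\,\mathbb E\mathcal N_I\le CN^{3/2}\varepsilon,$$
which is the required bound for $N\le10$.

**Delocalization.** Assume only (C1). Let $I\subset[-2,2]$ have midpoint $E$ and length at most $K/N$, where $K\ge1$. For $K\le t\le N$, put $z=E+it/N$. By Proposition 6 and Lemma 4, with probability at least $1-Ce^{-ct}$ we have $|R(z)|\le\frac12$, hence $\frac1{10}\le|s(z)|\le5$, and also $|Y_i(z)|\le\frac1{20}$. On this event,
$$W_i(H)\le2t\operatorname{Im}G_{ii}(z)\le40t.$$
Since $W_i\le N$ always, it follows that $\mathbb P(W_i\ge M^2)\le C_Ke^{-cM^2}$ for all $M\ge0$.

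Every unit eigenvector $v$ with eigenvalue in $I$ satisfies $N|v_i|^2\le W_i$. This yields the three parts of [ESY, Corollary 3.2], with $e^{-cM^2}$ in place of $e^{-c\sqrt M}$:

1. The probability that some such $v$ has $\sqrt N|v_1|\ge M$ is at most $C_Ke^{-cM^2}$.
2. For $2\le p<\infty$, we have $N^{1/2-1/p}\|v\|_p\le(N^{-1}\sum_iW_i^{p/2})^{1/p}$. By Minkowski's inequality, the right side has $L^q$ norm at most $C_K\sqrt q$ for all $q\ge p$. It therefore has a Gaussian tail.
3. A union bound over $i$ and over $O(N)$ intervals shows that $\sqrt N\|v\|_\infty<M$ for all unit eigenvectors with eigenvalue in $[-2,2]$, except with probability $CN^2e^{-cM^2}$. The factor $N^2$ is absorbed once $M\ge C\sqrt{\log N}$.

## References

[BEYY] P. Bourgade, L. Erdős, H.-T. Yau, J. Yin, *Fixed energy universality for generalized Wigner matrices*, arXiv:1407.5606.

[BK] F. Benaych-Georges, A. Knowles, *Lectures on the local semicircle law for Wigner matrices*, arXiv:1601.04055.

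[CMS] C. Cacciapuoti, A. Maltsev, B. Schlein, *Bounds for the Stieltjes transform and the density of states of Wigner matrices*, arXiv:1311.0326.

[ESY] L. Erdős, B. Schlein, H.-T. Yau, *Wegner estimate and level repulsion for Wigner random matrices*, arXiv:0811.2591. Statements and numbering refer to the version dated May 3, 2009.

[GNT] F. Götze, A. Naumov, A. Tikhomirov, *Local semicircle law under moment conditions. Part I: The Stieltjes transform*, arXiv:1510.07350.

[LY] B. Landon, H.-T. Yau, *Convergence of local statistics of Dyson Brownian motion*, arXiv:1504.03605.

[MS] A. Maltsev, B. Schlein, *A Wegner estimate for Wigner matrices*, arXiv:1103.1473.

[N] H. H. Nguyen, *Random matrices: overcrowding estimates for the spectrum*, arXiv:1709.06682.

[RV] M. Rudelson, R. Vershynin, *Hanson–Wright inequality and sub-gaussian concentration*, Electron. Commun. Probab. 18 (2013), no. 82.

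[SW] P. von Soosten, S. Warzel, *Random characteristics for Wigner matrices*, Electron. Commun. Probab. 24 (2019), no. 75.

[VW] V. Vu, K. Wang, *Random weighted projections, random quadratic forms and random eigenvectors*, arXiv:1306.3099.
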